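\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Tangential touch: optimal condition and modulus]{Tangential touch in the two-phase obstacle-like problem: the optimal condition and the optimal modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$
\Delta u=\lambda_+\chi_{\{u>0\}}-\lambda_-\chi_{\{u<0\}},\quad \lambda_\pm>0,
$$
in a half-ball, with Dirichlet data $f$ on the flat boundary. We characterize the integrable data $f$ for which the free boundary of every solution is tangential to the fixed boundary at the origin. In particular $f=o(|x'|^2)$ suffices, with no smoothness and no Dini condition. When $|f|\le\omega(|x'|)|x'|^2$ for a modulus of continuity $\omega$, we find the optimal modulus of the touch, including its leading constant. The estimate is uniform and needs no non-degeneracy assumption.
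\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Problem}

Let $n\ge2$ and $\lambda_\pm>0$. The equation
\begin{equation}\label{main}
\Delta u=\beta(u):=\lambda_+\chi_{\{u>0\}}-\lambda_-\chi_{\{u<0\}}
\end{equation}
goes back to Weiss \cite{W}; its interior theory is developed in \cite{U} and \cite{SUW}. We consider it in the half-ball $B_1^+$, with data $f$ on the flat boundary, and ask how the free boundary can reach the origin.

Andersson, Matevosyan and Mikayelyan \cite{AMM} proved that it does so tangentially if $f\in C^{2,Dini}$ and
\begin{equation}\label{cond}
f(0)=|\nabla f(0)|=|D^2f(0)|=0.
\end{equation}
They also obtained, by compactness, a common modulus of touch for bounded families of such solutions which satisfy
\begin{equation}\label{growth}
\sup_{B_r^+}|u|\ge c_0r^2\quad\text{for }0<r<r_0.
\end{equation}
Earlier results on one-phase problems with zero data are due to Apushkinskaya and Uraltseva \cite{AU1} and to Shahgholian and Uraltseva \cite{SU}; see also \cite{PSU}. Fully nonlinear versions, again with zero data, were proved by Indrei \cite{I} and by Wang and Yu \cite{WY}. Boundary estimates for the second derivatives of solutions of \eqref{main} are given in \cite{AU2}, and non-tangential touch is studied in \cite{AS} and \cite{AM}. An example in \cite{SUW} shows that a Dini modulus of touch cannot be expected. To our knowledge, the theorems of \cite{AMM} are still the best results on tangential touch for \eqref{main} with non-zero data.

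We first determine exactly which data force tangential touch (Theorem A). We then prove a uniform estimate with an explicit modulus, assuming only a pointwise bound on $f$ and not assuming \eqref{growth} (Theorem B). The modulus is given by an equation of Riccati type. Finally we show that it is attained asymptotically (Theorem C).

We use two ideas from other problems. Following the second order harmonic part of a solution through the scales is the method of \cite{ASW} and \cite{ALS}. That the quadratic error in an improvement of flatness can determine a sharp logarithmic rate was shown by Savin and Yu \cite{SY} for three membranes. In our case this error comes from a thin layer along the fixed boundary, in which the two phases interact with $f$, and we compute its largest possible effect.

\subsection{Notations}

\begin{tabbing}
$\R^n_+,\ \Pi$ \hspace{20mm}\= $\{x_1>0\}$, $\{x_1=0\}\cong\R^{n-1}$, where $x=(x_1,x')$,\\
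$B_r^+,\ B_r'$ \> $B_r\cap\R^n_+$, $B_r\cap\Pi$,\\
$K_\delta$ \> the cone $\{x_1>\delta|x'|\}$, $\delta>0$,\\
$\Sigma$ \> $\{\theta\in\Pi:|\theta|=1,\ \theta_n>0\}$ (a point of mass one if $n=2$),\\
$v^\pm,\ v_r$ \> $\max(\pm v,0)$, the rescaling $v(rx)/r^2$,\\
$\Gamma_u$ \> $(\partial\{u>0\}\cup\partial\{u<0\})\cap B_1^+$,\\
$\lambda_0,\ \lambda_1,\ \gamma$ \> $\min\lambda_\pm$, $\max\lambda_\pm$, $2/|B_1|$.
\end{tabbing}

A property holds \emph{in cones} if for every $\delta>0$ it holds in $K_\delta\cap B_r$ for some $r>0$. A limit in cones is a limit as $x\to0$ within each $K_\delta$. A set is \emph{tangential} if for every $\delta$ it misses $K_\delta\cap B_r$ for some $r$. A constant is \emph{universal} if it depends only on $n$ and $\lambda_\pm$.

The Poisson integral of $f\in L^1(B_1')$ is
$$
H(x)=\frac\gamma n\int_{B_1'}\frac{x_1f(y)}{|x-y|^n}\,dy .
$$
A solution $u\in W^{1,2}_{loc}(B_1^+)$ of \eqref{main} \emph{has boundary data} $f$ if $u-H$ extends continuously by zero to $B_1'$. This includes $W^{1,2}$ solutions with trace $f$, and continuous solutions equal to $f$ on $B_1'$. Inequalities for $u$ on $\Pi$ are understood as inequalities for upper or lower limits.

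\subsection{Examples}\label{examples}

The solutions $\frac{\lambda_+}2((x_1\cos\phi+x_n\sin\phi)^+)^2$ show that no bound $|f|\le c|x'|^2$, however small $c$ is, forces tangential touch. Yet the size of $f$ is not decisive: by Corollary \ref{corA}, the data $f=C|x'|^2\sin(1/|x'|)$ force it for every $C$.

The free boundary may also be kept out of cones for a linear reason. If $f=|x'|^{1/2}$, then $H/x_1\to\infty$ in cones, and every solution is positive in cones.

Finally, $\frac{\lambda_+}2((x_1-d)^+)^2$ has zero data and free boundary $\{x_1=d\}$. A uniform estimate without \eqref{growth} has to allow for such a sheet. By an example in \cite{AMM}, it can occur even when $0\in\overline\Gamma_u$.

\section{Main results}

\begin{thmA}
Let $f\in L^1(B_1')$. The free boundary of every solution of \eqref{main} in $B_1^+$ with boundary data $f$ is tangential if and only if at least one of the following conditions holds:
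\begin{itemize}
\item[(P)] $H$, $\nabla_{x'}H$ and $D^2_{x'}H$ tend to $0$ in cones;
\item[(L)] for every $s\in\R$, the function $H+sx_1$ has no zeros in cones.
\end{itemize}
\end{thmA}

Condition (P) is \eqref{cond} in the sense of Abel--Poisson means. Condition (L) is the linear alternative seen in Section \ref{examples}.

\begin{cor}\label{corA}
\emph{(a)} If $\int_{B_r'}|f|=o(r^{n+1})$, and in particular if $f=o(|x'|^2)$, then all solutions have tangential free boundaries.

\emph{(b)} If $|f|\le C|x'|^{1+\mu}$ for some $\mu>0$, then all solutions have tangential free boundaries if and only if \emph{(P)} holds.

\emph{(c)} If $|f|\le C|x'|^2$, then \emph{(P)} holds if and only if $f_r\to0$ in the sense of distributions as $r\to0$.
\end{cor}

\begin{Definition}
A \emph{modulus of continuity} is a continuous non-decreasing function $\omega$ on $[0,1]$ such that $\omega(0)=0$ and $\omega(r)/r$ is non-increasing. The class $\PP(M,\omega)$ consists of the solutions of \eqref{main} in $B_1^+$ with $|u|\le M$ whose boundary data satisfy
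\begin{equation}\label{data}
|f(y)|\le\omega(|y|)\,|y|^2 .
\end{equation}
\end{Definition}

For $p\in\R$ and $s\ge0$, let $t_\pm$ be the larger root of $(\lambda_\pm+\frac12\lambda_\mp)t^2-\lambda_\pm pt=s$, and put
$$
T_\pm(p,s)=\max\{p,t_\pm\},\qquad q_\pm(p,s)=\frac{\lambda_\pm}2\Big(p^2-(T_\pm(p,s)-p)^2\Big),
$$
$$
G_\pm(a,s)=\frac{\gamma}{\lambda_\pm}\int_\Sigma\big(q_\pm(a\theta_n,s)-s\big)\,\theta_n\,d\theta\qquad(a\ge0).
$$
Let $a_\pm$ solve
\begin{equation}\label{ode}
r\,a_\pm'(r)=G_\pm\big(a_\pm(r),\omega(r)\big)
\end{equation}
on $(0,1]$ with $a_\pm(1)=1+\sqrt{2n\omega(1)/\lambda_0}$, and define
$$
\sigma_\pm(r)=T_\pm\big(a_\pm(r),\omega(r)\big),\qquad \sigma=\max\{\sigma_+,\sigma_-\}.
$$
We show in Section \ref{secode} that $\sigma(r)\to0$ and that for small $r$, up to universal factors,
\begin{equation}\label{explicit}
\sigma(r)\asymp\inf_{r<R\le1}\Big(\sqrt{\omega(R)}+\frac1{\log(R/r)}\Big).
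\end{equation}
Throughout the paper $\nu=1/100$.

\begin{thmB}
Let $\omega$ be a modulus of continuity and $M>0$. There is a constant $C=C(n,\lambda_\pm,M,\omega)$ such that for every $u\in\PP(M,\omega)$ there is a number $d\ge0$ with
\begin{equation}\label{estB}
\min\{x_1,|x_1-d|\}\le\big(1+C\sigma(|x|)^\nu\big)\,\sigma(|x|)\,|x|\quad\text{for all }x\in\Gamma_u .
\end{equation}
Unless $u(x)=o(|x|^2)$ as $x\to0$, one can take $d=0$.
\end{thmB}

Thus a single almost flat sheet is the only obstruction to uniform touch. If $d>0$, the left side of \eqref{estB} equals $x_1$ for $|x|<d/2$. So every solution in the class satisfies $x_1\le(1+o(1))\sigma(|x|)|x|$ on $\Gamma_u$. Under \eqref{growth} we have $d=0$, and the estimate does not depend on $c_0$ or $r_0$.

\begin{thmC}
For every modulus of continuity $\omega$ and each sign $\pm$ there is $u\in\PP(\lambda_\pm,\omega)$, with Lipschitz boundary data, such that for every small $r>0$ the set $\Gamma_u$ contains a point $te_1+re_n$ with
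$$
t=(1+o(1))\,\sigma_\pm(r)\,r\quad\text{as }r\to0 .
$$
\end{thmC}

Hence, whatever $\omega$ is, $\sigma$ cannot be lowered by a fixed factor along any sequence of radii tending to zero.

\begin{rem}
If $\omega=o(|\log r|^{-2})$, then \eqref{Gbounds} below gives $\sigma\sim\pi/|\log r|$ for all $n$ and $\lambda_\pm$. If $\omega=|\log r|^{-k}$ near $0$ with $0<k\le2$, then $\sigma\asymp|\log r|^{-k/2}$. If $n=2$ and $\lambda_\pm=1$, then $\sigma=a_\pm$ and \eqref{ode} is the Riccati equation
$$
\pi r\sigma'=\sigma^2-2\omega .
$$
In this case $\omega\sim c|\log r|^{-2}$ gives $\sigma\sim\frac12(\pi+\sqrt{\pi^2+8c})/|\log r|$.
\end{rem}

\section{Technicalities}

\subsection{Comparison and non-degeneracy}

Solutions belong to $W^{2,p}_{loc}$ for all $p<\infty$, and the Laplacian of such a function vanishes a.e.\ on its zero set. Therefore a locally bounded sequence of solutions has a subsequence converging in $C^1_{loc}$ to a solution. The next lemma is standard.

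\begin{lemma}\label{basic}
Let $m,m'\ge0$.

\emph{(a)} If $u$ and $v$ solve \eqref{main}, then $(u-v)^\pm$ and $|u-v|$ are subharmonic.

\emph{(b)} Let $z$ be subharmonic in $B_R^+$, with $z\le m'+m$ in $B_R^+$ and $z\le m'+m|x'|^2/R^2$ on $B_R'$. Then $z\le m'+m(|x'|^2+nRx_1)/R^2$.

\emph{(c)} Let $x^0\in\R^n_+$ and let $u$ solve \eqref{main} in $B_R(x^0)\cap\R^n_+$, with $u^\pm\le\frac{\lambda_\pm}{2n}R^2$ there. If $u^\pm\le m+\frac{\lambda_\pm}{2n}|x-x^0|^2$ on $B_R(x^0)\cap\Pi$, then $u^\pm(x^0)\le m$. In particular, $u^\pm(x^0)=0$ if the ball misses $\Pi$.
\end{lemma}

\begin{proof}
Part (a) holds because $\beta$ is non-decreasing. For (b), compare $z$ with the harmonic function $m'+m(|x'|^2-(n-1)x_1^2+nRx_1)/R^2$. For (c), use (a) to compare $u$ with the solution $\pm(m+\frac{\lambda_\pm}{2n}|x-x^0|^2)$.
\end{proof}

\subsection{Growth estimates}

\begin{lemma}\label{expansion}
Let $w$ be continuous in $B_1^+\cup B_1'$, with $w=0$ on $B_1'$ and $\Delta w=g\in L^\infty(B_1^+)$. There is a locally Lipschitz $b:(0,\frac18]\to\R^{n-1}$ such that $|b(r)|\le C|\log r|$,
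\begin{gather}
|w-D_1w(0)x_1-x_1\,b(r)\cdot x'|\le Crx_1\quad\text{in }B_{2r}^+,\label{exp1}\\
rb'(r)=\gamma\int_{\partial B_1\cap\R^n_+}g(r\theta)\,\theta_1\theta'\,d\theta\quad\text{for a.e. }r.\label{exp2}
\end{gather}
Here $C$ depends only on $n$ and on bounds for $\|g\|_\infty$ and $\sup_{B^+_{3/4}}|w|$.
\end{lemma}

\begin{proof}
Extend $w$ and $g$ as odd functions of $x_1$, and let $\Phi$ be the fundamental solution, $\Delta\Phi=\delta_0$. For $r\le\frac12$, the function $w^r=w-\Phi*(g\chi_{B_r})$ is odd in $x_1$ and harmonic in $B_r$. Put $b(r)=\nabla_{x'}D_1w^r(0)$. We have
$$
w^r=w^{1/2}+\Phi*(g\chi_{B_{1/2}\setminus B_r}),\qquad \nabla_{x'}D_1\Phi=-\frac\gamma2\,\frac{x_1x'}{|x|^{n+2}} .
$$
This gives \eqref{exp2}, the bound for $b$, and $|D^3w^r|\le C/r$ in $B_{r/2}$. Since $|\nabla(w-w^r)|\le Cr$ and $D_{11}w^r(0)=0$, it follows that $|D_1w-D_1w(0)-b(r)\cdot x'|\le Cr$ in $B_{r/2}$. Integrate in $x_1$, replace $r$ by $4r$, and use $|b(4r)-b(r)|\le C$.
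\end{proof}

\begin{cor}\label{classP}
Let $u\in\PP(M,\omega)$. Then $\alpha(u):=\lim_{t\to0}u(te_1)/t$ exists. For each $r\le\frac18$ there is a vector $b$ with $|b|\le C|\log r|$ and
\begin{equation}\label{exp3}
|u-\alpha(u)x_1-x_1\,b\cdot x'|\le Cr^2\quad\text{in }B_{2r}^+,
\end{equation}
where $C$ is independent of $u$ and $r$. The class $\PP(M,\omega)$ is compact under locally uniform convergence in $B_1^+$, and $\alpha$ is continuous on it.
\end{cor}

\begin{proof}
Lemma \ref{expansion} applies to $u-H$. In the integral defining $H$, the part $|y|<4r$ contributes $O(r^2)$. For $|y|\ge4r$ and $x\in B_{2r}^+$ we use
$$
|x-y|^{-n}=|y|^{-n}+n\,x'\cdot y\,|y|^{-n-2}+O(r^2|y|^{-n-2}).
$$
Since $\int_{B'_{4r}}|f||y|^{-n}=O(r)$, we obtain \eqref{exp3}. In particular $|u(te_1)-\alpha(u)t|\le Ct^2$, so $\alpha$ is continuous. Compactness follows from the weak$^*$ compactness of the data and the local $C^1$ bounds for $u-H$ up to $B_1'$.
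\end{proof}

\begin{lemma}\label{positive}
Let $v$ have bounded Laplacian in $B_1^+$ and be positive in cones. Then either $v=O(|x|^2)$ in each cone, or $v/|x|^{1+\mu}\to\infty$ in cones for every $\mu>0$. If $v$ is harmonic, the second alternative holds.
\end{lemma}

\begin{proof}
By the Harnack inequality, for $x$ in a compact subset of $\R^n_+$ and small $r$,
$$
C^{-1}v(re_1)-Cr^2\le v(rx)\le Cv(re_1)+Cr^2 .
$$
So the first alternative holds if $v(re_1)=O(r^2)$.

Fix $\mu\in(0,1)$. We claim that there are $r_0>0$ and $m\ge0$, with $m=0$ if $v$ is harmonic, such that
$$
r<r_0,\quad v(re_1)\ge mr^2\quad\Longrightarrow\quad v(re_1/2)\ge2^{-1-\mu}v(re_1).
$$
Otherwise some sequence $v(r_jx)/v(r_je_1)$ converges to a positive harmonic function $v_0$ in $\R^n_+$ with $v_0(e_1/2)<v_0(e_1)/2$. This is impossible, since $v_0(te_1)/t$ is non-increasing by the Herglotz representation.

If $v$ is harmonic or $v(re_1)\ne O(r^2)$, the implication applies at some radius and can be iterated. Thus $v(re_1)\ge cr^{1+\mu}$ along a dyadic sequence. As $\mu$ is arbitrary, the Harnack inequality gives the second alternative.
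\end{proof}

\subsection{The equation for the modulus}\label{secode}

Changing $u$ to $-u$ interchanges the two signs. Dividing $u$, $\omega$ and $\lambda_\pm$ by a common constant changes neither $a_\pm$ nor $\sigma_\pm$. So in this subsection we treat the sign $+$, assume $\lambda_+=1$, and write $T,q,G$ for $T_+,q_+,G_+$.

The formula for the root $t_+$ shows that $T$ is non-decreasing in both variables and $1$-Lipschitz in $p$, and that $T(\kappa p,\kappa^2s)=\kappa T(p,s)$ for $\kappa>0$. For $p\ge0$ it follows that $0\le T(p,s)-p\le T(0,s)\le\sqrt s$. Moreover $\gamma\int_\Sigma\theta_n=n/\pi$ and $\gamma\int_\Sigma\theta_n^3=2/\pi$. Hence $\pi G(a,s)+ns$ is non-increasing in $s$, and
\begin{equation}\label{Gbounds}
G(\kappa a,\kappa^2s)=\kappa^2G(a,s),\qquad a^2-2ns\le\pi G(a,s)\le a^2-ns .
\end{equation}
We call a solution of $ra'=G(a,\omega(r))$ \emph{admissible on} $(0,r_0]$ if $a(r_0)>0$ and $G(a(r_0),\omega(r_0))\ge0$. The function $a_+$ is admissible on $(0,1]$.

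\begin{lemma}\label{odelemma}
An admissible solution exists and is positive on all of $(0,r_0]$, tends to $0$ as $r\to0$, and satisfies
\begin{equation}\label{aprop}
0\le\pi ra'\le a^2,\qquad n\omega\le a^2 .
\end{equation}
Put $\eta=(a/a(r_0))^\nu$. Let $X$ be continuous on an interval with right endpoint $r_0$, and $C^1$ where it is positive.
\begin{itemize}
\item[(i)] If $rX'\ge G(X,\omega)-\nu\eta a^2$ where $X>0$, and $X(r_0)\le(1+Z)a(r_0)$ with $Z\ge1$, then $X\le(1+Z\eta)a$.
\item[(ii)] If $rX'\le G(X,\omega)+\nu\eta a^2$ where $X>0$, and $X(r_0)\ge a(r_0)/2$, then $X\ge(1-\eta/2)a$.
\end{itemize}
In particular, the quotient of two admissible solutions tends to $1$ as $r\to0$.
\end{lemma}

\begin{proof}
Suppose that $G(a,\omega)$ is negative on $(r_1,r_2)$ and zero at $r_2$. On this interval $a\ge a(r_2)$ and $\omega\le\omega(r_2)$. Hence $G(a,\omega)=a^2G(1,\omega/a^2)\ge0$, a contradiction. So $G(a,\omega)\ge0$, and \eqref{Gbounds} gives \eqref{aprop}. It follows that
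\begin{equation}\label{slow}
0\le\frac1{a(r)}-\frac1{a(R)}\le\frac1\pi\log\frac Rr\quad\text{for }r<R,
\end{equation}
so $a$ exists and is positive on $(0,r_0]$. Its limit at $0$ is zero, since otherwise $ra'$ would have a positive limit.

We have $G(\kappa a,\omega)=\kappa^2G(a,\omega/\kappa^2)$. The monotonicity of $\pi G+ns$ therefore gives, for $0<\kappa\ne1$,
$$
\frac{G(\kappa a,\omega)-\kappa G(a,\omega)}{\kappa-1}\ge\kappa\Big(G(a,\omega)+\frac{n\omega}\pi\Big)\ge\frac{\kappa a^2}{2\pi}.
$$
The last step uses $\pi G\ge\max\{0,a^2-2n\omega\}$. Now let $\kappa=X/a$ and note that $0\le r\eta'\le\nu\eta a$. In case (i), at a point where $\kappa=1+Z\eta$,
$$
r\kappa'\ge\Big(\frac1{2\pi}-\nu\Big)Z\eta a>r(1+Z\eta)' .
$$
So $\kappa$ cannot cross $1+Z\eta$ from below as $r$ decreases. In case (ii), at a point where $\kappa=1-\eta/2$,
$$
r\kappa'\le\Big(-\frac1{8\pi}+\nu\Big)\eta a<r(1-\eta/2)' ,
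$$
and we conclude in the same way.
\end{proof}

Let us verify \eqref{explicit}. By \eqref{aprop}, $a_+\le\sigma_+\le2a_+$, so it is enough to consider $a=a_+$. If $a(r)^2\ge4n\omega(R)$, then $2\pi ta'(t)\ge a(t)^2$ on $[r,R]$, and so $a(r)\le2\pi/\log(R/r)$. This gives the upper bound. For the lower bound take $R=re^{1/a(r)}$. By \eqref{slow}, $R\le1$ for small $r$, and $\sqrt{\omega(R)}\le a(R)\le2a(r)$.

\section{Global solutions}

\subsection{Zero boundary data}

The following classification is contained in \cite{AMM}. We give a short proof without monotonicity formulae. It uses the subharmonicity of $(D_ev)^+$, which is due to Uraltseva \cite{U}.

\begin{lemma}\label{global}
Let $v\in C(\overline{\R^n_+})$ solve \eqref{main} in $\R^n_+$, with $v=0$ on $\Pi$ and $|v|\le C|x|^2$. Then $v=0$ or $v=\pm\frac{\lambda_\pm}2((x_1-h)^+)^2$ for some $h\ge0$.
\end{lemma}

\begin{proof}
By odd reflection, $v\in C^1(\overline{\R^n_+})$ and $|\nabla v|\le C|x|$. Let $e\in\Pi$. The function $z=(D_ev)^+$ is subharmonic, being the limit of $(v(\cdot+te)-v)^+/t$, and it vanishes on $\Pi$. Lemma \ref{basic}(b) with $R\to\infty$ shows that $k=\sup z/x_1$ is finite.

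Let $v_\infty=\lim v_{R_j}$ with $R_j\to\infty$. We claim that $(D_ev_\infty)^+=kx_1$. If not, the non-negative superharmonic functions $kx_1-(D_ev_{R_j})^+$ exceed a fixed positive number on a fixed ball. By comparison with a fixed harmonic function and Hopf's lemma, they exceed $cx_1$ in $B_1^+$ for some $c>0$. Scaling back, we get $z\le(k-c)x_1$ in $\R^n_+$, contrary to the definition of $k$.

If $k>0$, then $v_\infty(x+te)=v_\infty(x)+ktx_1$, so $\Delta v_\infty(x+te)$ does not depend on $t$. But $\beta(v_\infty(x+te))\to\pm\lambda_\pm$ as $t\to\pm\infty$. Hence $k=0$ for every $e$, and $v=v(x_1)$. Since $|v|$ is convex and $v(0)=v'(0)=0$, the lemma follows.
\end{proof}

\begin{prop}\label{blowup}
Let $u$ be a solution whose boundary data satisfy \emph{(P)}. Then $u/x_1$ has a finite limit $\alpha(u)$ in cones. If $\alpha(u)=0$, then $u_r$ converges as $r\to0$, locally uniformly in $\R^n_+$, to one of the functions
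\begin{equation}\label{three}
0,\qquad \tfrac{\lambda_+}2x_1^2,\qquad-\tfrac{\lambda_-}2x_1^2 .
\end{equation}
\end{prop}

\begin{proof}
By (P) and harmonicity, $D^2_{x'}H$ and $D_{11}H$ tend to $0$ in cones. Every third derivative of $H$ is a derivative of one of these functions, so $|x||D^3H|\to0$ in cones. Put $b_H(r)=\nabla_{x'}D_1H(re_1)$; then $rb_H'\to0$. Integrating along the axis, we find a number $\alpha_H$ such that
\begin{gather*}
D_1H(re_1)=\alpha_H+o(r),\qquad H(re_1)=\alpha_Hr+o(r^2),\\
\nabla_{x'}H(re_1)=rb_H(r)+o(r).
\end{gather*}
Apply Taylor's formula at $re_1$ to $H$, and Lemma \ref{expansion} to $w=u-H$. With $\alpha=\alpha_H+D_1w(0)$ and $\bar b=b+b_H$, we get
\begin{equation}\label{exp4}
\big|u_r-\alpha x_1/r-x_1\,\bar b(r)\cdot x'\big|\le Cx_1+o(1)
\end{equation}
locally uniformly in $B_2^+$. As $\bar b=O(|\log r|)$, it follows that $u/x_1\to\alpha$ in cones.

Let $\alpha=0$. We show that $\bar b$ is bounded. By \eqref{exp2}, for a.e.\ $r$ with $\bar b(r)\neq0$,
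$$
r|\bar b|'=\gamma\int_{\partial B_1\cap\R^n_+}\beta(u_r(\theta))\,\theta_1\,\frac{\bar b\cdot\theta'}{|\bar b|}\,d\theta+o(1).
$$
Consider a sequence $r\to0$ along which $|\bar b|\to\infty$ and $\bar b/|\bar b|\to e$. By \eqref{exp4}, $\beta(u_r(\theta))\to\beta(e\cdot\theta')$ a.e., so the right side tends to a positive number. Thus $|\bar b|'>0$ whenever $r$ is small and $|\bar b(r)|$ is large. Therefore $|\bar b|$ stays bounded as $r$ decreases.

Now \eqref{exp4}, used at the scales $r|x|$, shows that the functions $u_r$ are locally bounded in $\R^n_+$, and that each limit $v$ satisfies $|v|\le Cx_1|x|$. So $v$ is one of the functions in Lemma \ref{global}.

Put $g(r)=u_r(e_1)$. Its limit values as $r\to0$ lie in $[-\frac{\lambda_-}2,\frac{\lambda_+}2]$, and $rg'(r)=D_1u_r(e_1)-2u_r(e_1)$. Let $l\ne0$ be an interior point of this interval. A limit $v$ with $v(e_1)=l$ has $0<h<1$, and $D_1v(e_1)-2v(e_1)=\pm\lambda_\pm h(1-h)$ has the sign of $l$. Hence $g'$ has the sign of $l$ at all small $r$ with $g(r)=l$. So $g$ takes the value $l$ at most once near $0$, and consequently $g$ converges. Then $v(te_1)/t^2=\lim g$ for every limit $v$ and every $t>0$. This determines $v$ and shows that it is one of \eqref{three}.
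\end{proof}

\subsection{Constant boundary data}

Let $\lambda_+=1$, $p\in\R$ and $s\ge0$. We define two solutions $U^\pm=U^\pm_{p,s}$ of $U''=\beta(U)$ on $t\ge0$, with $U^\pm(0)=\pm s$. (Here the superscripts are only labels.) The first is
$$
U^+(t)=\begin{cases}\frac12t^2-pt+s,&p\le\sqrt{2s},\\[2pt]
\frac12((\sqrt{2s}-t)^+)^2+\frac12((t-p)^+)^2,&p>\sqrt{2s}.\end{cases}
$$
For the second, let $T=T(p,s)$ and note that $T=p$ exactly when $p\ge\sqrt{2s/\lambda_-}$. For $t\le T$ put
$$
U^-(t)=\begin{cases}(T-p)(t-T)-\frac{\lambda_-}2(t-T)^2,&T>p,\\[2pt]
-\frac{\lambda_-}2((\sqrt{2s/\lambda_-}-t)^+)^2,&T=p,\end{cases}
$$
and for $t\ge T$ put
\begin{equation}\label{profile}
U^-(t)=\tfrac12(t-T)^2+(T-p)(t-T)=\tfrac12t^2-pt+q(p,s).
\end{equation}
Thus $U^-\le0$ on $[0,T]$, and $U^-\ge\frac12(t-T)^2$ on $[T,\infty)$. Both profiles vanish for $\sqrt{2s/\lambda_0}\le t\le p$. Finally,
\begin{equation}\label{close}
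\big|U^\pm(t)-\tfrac12((t-p)^+)^2\big|\le s+\tfrac12(p^-)^2 ,
\end{equation}
because the left side is convex and bounded, hence non-increasing.

\section{Flat solutions}

In this section $\lambda_+=1$, constants are universal unless stated otherwise, and $\e>0$ is smaller than a universal constant. For $b\in\R^{n-1}$ and $h\in\R$, the function
$$
V_{b,h}(x)=\frac{((x_1-h-b\cdot x')^+)^2}{2(1+|b|^2)}
$$
solves \eqref{main}. A solution $u$ in $B_1^+$ with data $f$ is called \emph{$(\e,b,h)$-flat} if
$$
|b|\le\e,\qquad h\ge-\e,\qquad|f|\le\e^2,\qquad|u-V_{b,h}|\le Q\e^2\ \text{ in }B_1^+ .
$$
The constant $Q$ is fixed in the next lemma.

\subsection{Improvement of flatness}

\begin{lemma}\label{improve}
There are universal $\rho\in(0,\frac18]$ and $Q\ge8$ with the following property. If $u$ is $(\e,b,h)$-flat and $h\le\rho$, then there are $b',h'$ such that
$$
|b'-b|+|\rho h'-h|\le C\e^2,\qquad|u_\rho-V_{b',h'}|\le\tfrac12Q\e^2\ \text{ in }B_1^+ .
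$$
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $Q$ and $\rho$, and $\e$ is small in terms of both. Write $V=V_{b,h}$.

Where $x_1\le h^+$ we have $V\le2\e^2$ and $|u|\le3Q\e^2$. Put $t_0=(h-\e\sqrt{6nQ/\lambda_0})^+$. By Lemma \ref{basic}(c) and the bound on $f$, we have $|u|\le\e^2$ in $B_{7/8}\cap\{0\le x_1\le t_0\}$. Apply Lemma \ref{basic}(b) to $|u-V|$ in half-balls of radius $\frac18$ centered on $\{x_1=t_0\}$. In $B_{3/4}^+$ this gives
$$
|u-V|\le3\e^2+CQ\e^2(x_1-t_0)^+\le4\e^2+CQ\e^2(x_1-h^+)^+ .
$$
Put $t_1=h^++6\e$. For $x_1\le t_1$ the right side is at most $5\e^2$. For $x_1\ge t_1$ it is smaller than $\frac16(x_1-h^+)^2\le V$. So $u$ and $V$ are positive in $B_{3/4}\cap\{x_1\ge t_1\}$, and $u-V$ is harmonic there.

Let $W$ be the bounded harmonic function in $t_1e_1+B_{1/2}^+$ which equals $u-V$ on the curved boundary and $0$ on the flat one. Then $|W|\le Q\e^2$ and $|u-V-W|\le5\e^2$. By odd reflection,
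$$
|W-(x_1-t_1)\ell(x')|\le CQ\e^2|x-t_1e_1|^3,
$$
where $\ell=\ell_0+\ell_1\cdot x'$ and $|\ell_0|+|\ell_1|\le CQ\e^2$. Also
$$
|V_{b-\ell_1,h-\ell_0}-V-(x_1-t_1)^+\ell|\le CQ^2\e^3\le\e^2 .
$$
Hence $|u-V_{b-\ell_1,h-\ell_0}|\le(6+CQ\rho^3)\e^2$ in $B_\rho^+$. Choose $\rho$ with $C\rho\le\frac14$ and then $Q=24/\rho^2$. The lemma follows with $b'=b-\ell_1$ and $h'=(h-\ell_0)/\rho$.
\end{proof}

\subsection{The boundary layer}

If $u$ is $(\e,b,h)$-flat, the definition and Lemma \ref{basic}(c) give a universal $L\ge1$ such that in $B^+_{7/8}$
\begin{equation}\label{crude}
u>0\ \text{ for }x_1\ge h^++L\e,\qquad u=0\ \text{ for }L\e\le x_1\le h-L\e .
\end{equation}

\begin{lemma}\label{layer}
Let $u$ be $(\e,b,h)$-flat and $y\in\Pi$, $|y|\le\frac12$. Let $U$ be one of the profiles $U^\pm_{p,s}$, where $0\le s\le\e^2$ and $|p-h-b\cdot y|\le2\e^{3/2}$. If $f-U(0)\le3\e^{5/2}$ in $B'_{\sqrt\e}(y)$, then
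$$
u(x)-U(x_1)\le C\e^{3/2}(x_1+\e)\quad\text{for }|x'-y|\le\e,\ \ 0<x_1\le\tfrac12\sqrt\e .
$$
The same holds with $U(0)-f$ and $U-u$ in place of $f-U(0)$ and $u-U$.
\end{lemma}

\begin{proof}
We have $p\ge-2\e$. In $y+B^+_{\sqrt\e}$ we have $|h+b\cdot x'-p|\le3\e^{3/2}$ and $(x_1-p)^+\le2\sqrt\e$. So $|V_{b,h}-\frac12((x_1-p)^+)^2|\le C\e^2$ there, and \eqref{close} gives $|u-U|\le C\e^2$. Apply Lemma \ref{basic}(b) to $(u-U)^+$, or to $(U-u)^+$, with $R=\sqrt\e$, $m=C\e^2$ and $m'=3\e^{5/2}$.
\end{proof}

The function $\omega(|y|)|y|^2$ has Lipschitz constant at most $3\omega(1)$ in $B_1'$. So if \eqref{data} holds with $\omega(1)\le\e^2$, and $\omega(|y|)|y|^2\le s\le\e^2$, then the lemma bounds $u$ from above by $U^+_{p,s}$ and from below by $U^-_{p,s}$.

\begin{lemma}\label{location}
Let $u$ be $(\e,b,h)$-flat and let \eqref{data} hold with $\omega(1)\le\e^2$. Let $x\in\Gamma_u$, $|x|\le\frac12$, and put $p=h+b\cdot x'$ and $s=\omega(|x|)|x|^2$. Then
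$$
x_1\le\sqrt{2s/\lambda_0}+C\e^{5/4}\qquad\text{or}\qquad p-C\e^{5/4}\le x_1\le T(p,s)+C\e^{5/4}.
$$
\end{lemma}

\begin{proof}
Suppose first that $x_1\le3L\e$. By Lemma \ref{layer},
$$
U^-_{p,s}-C\e^{5/2}\le u\le U^+_{p,s}+C\e^{5/2}\quad\text{in }B_\e(x)\cap\R^n_+ .
$$
Since $u(x)=0$, \eqref{profile} gives $x_1\le T(p,s)+C\e^{5/4}$. Both profiles vanish on the interval $[\sqrt{2s/\lambda_0},p]$. If $x_1$ were in this interval, at a distance from its ends exceeding a large multiple of $\e^{5/4}$, then $u$ would vanish near $x$ by Lemma \ref{basic}(c). This is impossible, and the claim follows.

Suppose now that $x_1>3L\e$. By \eqref{crude}, $h>2L\e$ and $|x_1-h|\le L\e$. Moreover $u=V_{b,h}=0$ in the part of $B_{7/8}$ between the heights $L\e$ and $h-L\e$. Lemma \ref{basic}(b), applied above the height $h-L\e$, gives $|u-V_{b,h}|\le C\e^3$ in $B_\e(x)$. The previous argument, with $V_{b,h}$ in place of the profiles, gives $|x_1-p|\le C\e^{3/2}$. This suffices because $T(p,s)\ge p$.
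\end{proof}

\begin{lemma}\label{zero}
There is a universal $\delta_*>0$ such that every $u\in\PP(\delta_*,\omega)$ with $\omega(1)\le\delta_*$ satisfies $|u(x)|\le8\omega(|x|)|x|^2$ in $B^+_{1/2}$ and
$$
x_1\le\Big(\sqrt{2\omega(|x|)/\lambda_0}+C\omega(|x|)^{5/8}\Big)|x|\quad\text{on }\Gamma_u\cap B_{1/4}.
$$
\end{lemma}

\begin{proof}
Let $x\in B_{1/2}^+$. If $|y|\le2|x|$, then $|f(y)|\le8\omega(|x|)|x|^2$. Otherwise $|f(y)|\le4\delta_*|y-x|^2$. So the first claim follows from Lemma \ref{basic}(c) with $R=\frac12$, provided $\delta_*\le\lambda_0/(8n)$.

If $\omega\equiv0$, there is nothing more to prove. Otherwise let $r=2|x|\le\frac12$. Since $V_{0,1}=0$ in $B_1$, the function $u_r$ is $(\sqrt{\omega(r)},0,1)$-flat. Apply Lemma \ref{location} to it. The second alternative is excluded because $p=1$.
\end{proof}

\subsection{Evolution of the slope}

Fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ on $[0,\frac14]$ and $\zeta=1$ on $[\frac12,\infty)$. For a bounded solution $u$ and $0<r\le1$ put
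$$
A(r)=\gamma\int_{B_1^+}u\,\Delta\big(\zeta(|x|/r)\,Y\big)\,dx,\qquad Y(x)=\frac{x_1x'}{|x|^{n+2}} .
$$
The components of $Y$ are harmonic, so the integrand is supported in $\frac r4\le|x|\le\frac r2$. The function $A$ is smooth, and replacing $u$ by $u_R$ replaces $A(r)$ by $A(Rr)$.

\begin{lemma}\label{moment}
Let $u$ be $(\e,b,h)$-flat with $|h|\le\e^{3/2}$, and let \eqref{data} hold with $\omega(1)\le\e^2$. For $\rho\le r\le1$ we have $|A(r)-b|\le C\e^2$ and, if $A(r)\ne0$,
\begin{equation}\label{upper}
r|A|'\ge G(|A|,\omega(r))-C\e^{5/2}.
\end{equation}
If in addition $f(y)=-\sgn(y_n)\,\omega(|y|)|y|^2$ for $|y_n|\ge\e$, and $A(r)$ is a positive multiple of $e_n$, then
\begin{equation}\label{lower}
r|A|'\le G(|A|,\omega(r/4))+C\e^{5/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\frac12x_1^2-x_1(h+b\cdot x')$ and $w=u-P$. Then $|w|\le C\e^2$ in $B_1^+$. By symmetry, functions of $x_1$ do not contribute to $A$. By Green's formula, $-x_1b\cdot x'$ contributes
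$$
\gamma(n+2)\int_{\partial B_1\cap\R^n_+}\theta_1^2\,(b\cdot\theta')\,\theta'\,d\theta=b
$$
for every $r$. This proves $|A-b|\le C\e^2$. It also shows that
$$
rA'=-\gamma\int_{B_1^+}w\,\Delta\varphi,\qquad\text{where }\varphi=\psi(|x|/r)Y,\quad\psi(t)=t\zeta'(t).
$$
Note that $\psi\ge0$ and $\int\psi(t)\,dt/t=1$.

Put $t_*=(L+2)\e$. By \eqref{crude}, $w$ is harmonic in a neighborhood of $B_{3/4}\cap\{x_1\ge t_*\}$. The last integral differs by $O(\e^3)$ from $\int_{\{x_1>t_*\}}w(x)\Delta\varphi(x-t_*e_1)\,dx$. Since $\varphi=0$ on $\Pi$, Green's formula gives
\begin{equation}\label{green}
r|A|'=\gamma\int_\Pi w(t_*,y)\,\psi(|y|/r)\,\frac{e\cdot y}{|y|^{n+2}}\,dy+O(\e^3),\qquad e=\frac{A(r)}{|A(r)|}.
\end{equation}

For $\frac r4\le|y|\le\frac r2$, apply Lemma \ref{layer} with $p=A(r)\cdot y$ and $s=\omega(r)|y|^2$. We have $T(p,s)\le t_*$ and $P(t_*,y)=\frac12t_*^2-pt_*+O(\e^{5/2})$. We use $U^-$ where $p>0$ and $U^+$ where $p<0$, and obtain
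\begin{equation}\label{twosides}
\begin{aligned}
w(t_*,y)&\ge q(p,s)-C\e^{5/2}&&\text{if }e\cdot y>0,\\
w(t_*,y)&\le s+C\e^{5/2}&&\text{if }e\cdot y<0 .
\end{aligned}
\end{equation}
Both $q(p,s)$ and $s$ are homogeneous of degree two in $y$. Inserting \eqref{twosides} in \eqref{green} and using polar coordinates, we get \eqref{upper}.

For \eqref{lower} take $s=\omega(r/4)|y|^2$. In $B'_{\sqrt\e}(y)$ we now have $f\le-s+3\e^{5/2}$ if $y_n\ge2\sqrt\e$, and $f\ge s-3\e^{5/2}$ if $y_n\le-2\sqrt\e$. Lemma \ref{layer} gives $w(t_*,y)\le q(p,s)+C\e^{5/2}$ in the first case and $w(t_*,y)\ge s-C\e^{5/2}$ in the second. In the remaining strip $w$, $q$ and $s$ are $O(\e^2)$, so it contributes $O(\e^{5/2})$.
\end{proof}

\subsection{Iteration}

\begin{prop}\label{iteration}
Fix a sufficiently small $\delta>0$. Let \eqref{data} hold, and let $a$ be admissible on $(0,1]$ with $a(1)=\delta$. Put $r_k=\rho^k$ and $\e_k=4a(r_k)$. Suppose that $u$ is $(\e_0,b_0,h_0)$-flat, with $|b_0|\le\delta$ and $|h_0|\le\e_0$.

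Then there is $N\in\{0,1,\dots,\infty\}$ such that for every finite $k\le N$ the function $u_{r_k}$ is $(\e_k,b_k,h_k)$-flat, with
\begin{equation}\label{bk}
|b_k|\le a(r_k)+C_\delta\e_k^{1+\nu},
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(i)] $N=\infty$ and $|h_k|\le\e_k^{3/2}$ for all $k$;
\item[(ii)] $N<\infty$, $h_N<0$ and $\alpha(u)>0$;
\item[(iii)] $N<\infty$, $h_N>0$ and $u=o(|x|^2)$.
\end{itemize}
Case \emph{(ii)} occurs if $h_0=-\e_0$, and case \emph{(iii)} if $h_0=\e_0$.

Put $d=r_Nh_N$ in case \emph{(iii)} and $d=0$ otherwise. Then every $x\in\Gamma_u\cap B_{1/2}$ satisfies
\begin{equation}\label{final}
\min\{x_1,|x_1-d|\}\le\Big(\max\big\{T(a,\omega),\sqrt{2\omega/\lambda_0}\big\}+C_\delta a^{1+\nu}\Big)|x|,
\end{equation}
where $a$ and $\omega$ are evaluated at $|x|$. The constant $C_\delta$ depends only on $n$, $\lambda_-$ and $\delta$.
\end{prop}

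\begin{proof}
\emph{Step 1: the construction.} By \eqref{aprop}, $\omega(r_k)\le\e_k^2$ and $0\le\e_k-\e_{k+1}\le C\e_k^2$. Suppose that $u_{r_j}$ is $(\e_j,b_j,h_j)$-flat, with $h_j\le\rho$, for $j\le k$. We stop, and put $N=k$, if
$$
h_k<-\tfrac12\rho\e_k\qquad\text{or}\qquad h_k>\tfrac12\rho^2 .
$$
Otherwise Lemma \ref{improve} gives $b_{k+1}$ and $h_{k+1}$ with
\begin{equation}\label{incr}
|b_{k+1}-b_k|+|\rho h_{k+1}-h_k|\le C\e_k^2 .
\end{equation}
Then $-\e_{k+1}\le h_{k+1}\le\rho$. So $u_{r_{k+1}}$ is $(\e_{k+1},b_{k+1},h_{k+1})$-flat provided that $|b_k|\le3a(r_k)$. We now prove this bound, whether or not we stop at $k$.

Let $m$ be the first index $j\le k$ with $|h_j|>\e_j^{3/2}$, and let $m=k$ if there is none. Let $\eta=(a/\delta)^\nu$. If $m\ge1$, Lemma \ref{moment} applies to $u_{r_j}$ for all $j<m$. It gives $|A(1)|\le2\delta$ and
$$
r|A|'\ge G(|A|,\omega)-Ca^{5/2}\ge G(|A|,\omega)-\nu\eta a^2
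$$
on $[r_m,1]$, wherever $A\neq0$; we used $\sqrt a\le\sqrt\delta\,\eta$. By Lemma \ref{odelemma}(i), $|A|\le(1+\eta)a$ on this interval. Since $|A(r_m)-b_{m-1}|\le C\e_m^2$, we get
$$
|b_m|\le(1+\eta(r_m))\,a(r_m)+C\e_m^2 .
$$
This is also true if $m=0$.

For $m\le j<k$, \eqref{incr} shows inductively that $h_{j+1}/h_j\ge2$. As $|h_k|\le1$, it follows that $k-m\le C|\log\e_m|$. Hence
$$
|b_k-b_m|+|\e_k-\e_m|\le C\e_m^2|\log\e_m|\le\e_m^{3/2},
$$
and therefore
$$
|b_k|\le(1+\eta(r_k))\,a(r_k)+C\e_k^{3/2}\le3a(r_k).
$$
This closes the induction and proves \eqref{bk}.

The doubling of $h_j$ also shows that if $|h_j|>\e_j^{3/2}$ for some $j$, then $N<\infty$ and $h_N$ has the sign of $h_j$. This gives (i) when $N=\infty$, and determines the sign of $h_N$ when $|h_0|=\e_0$.

\emph{Step 2: below the last scale.} Let $N<\infty$, $v=u_{r_N}$ and $\e=\e_N$. We prove (ii) or (iii), and we prove \eqref{final} for $|x|<c_*r_N$, where $c_*\le\rho^2/16$ is universal.

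If $h_N>\rho^2/2$, then $|v|\le Q\e^2$ in $B^+_{\rho^2/4}$. So Lemma \ref{zero} applies to $v_{\rho^2/4}$ and gives both claims.

If $h_N<-\rho\e/2$, consider the solution $P=\frac12x_1^2+\frac14\rho\e x_1$. We have $P-v\le C\e^2$ in $B^+_{\rho/4}$, and $P-v\le\e^2|x'|^2$ on $\Pi$. By Lemma \ref{basic}(b),
$$
v\ge\tfrac18\rho\e x_1-C\e^2|x'|^2\quad\text{in }B^+_{\rho/4}.
$$
Hence $\alpha(u)>0$. By \eqref{aprop}, $a(r)/\sqrt r$ is non-increasing. So for small $c_*$ every $x\in\Gamma_u$ with $|x|<c_*r_N$ satisfies
$$
x_1\le C\e_N|x|^2/r_N\le C\sqrt{c_*}\,a(|x|)|x|\le a(|x|)|x| .
$$
This implies \eqref{final}, since $T(a,\omega)\ge a$.

\emph{Step 3: the other scales.} Every remaining point $x\in\Gamma_u\cap B_{1/2}$ satisfies $c_*r_k\le|x|\le r_k/2$ for some $k\le N$. Write $a=a(|x|)$ and $\omega=\omega(|x|)$, and let $E$ denote quantities bounded by $C_\delta a^{1+\nu}|x|$. Put $p=r_kh_k+b_k\cdot x'$.

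If $N<\infty$, summing \eqref{incr} gives $|r_kh_k-r_Nh_N|\le Cr_k\e_k^2$. If $N=\infty$, we have (i). Using also \eqref{bk} and $a(r_k)\le a+Ca^2$, we obtain
$$
p\le d+a|x|+E,\qquad\text{and}\qquad p\ge d-a|x|-E\ \text{ if }d>0 .
$$
Apply Lemma \ref{location} to $u_{r_k}$ and scale back. Either $x_1\le\sqrt{2\omega/\lambda_0}\,|x|+E$, or
$$
p-E\le x_1\le T(p,\omega|x|^2)+E\le d+T(a,\omega)|x|+E .
$$
The last step uses that $T$ is homogeneous, monotone, and $1$-Lipschitz in $p$. In both cases \eqref{final} follows.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem A]
Each set $K_\delta\cap B_r$ is connected. So $\Gamma_u$ is tangential exactly when $u$ is positive in cones, negative in cones, or zero in cones.

\emph{Sufficiency.} If (P) holds, we use Proposition \ref{blowup}. If $\alpha(u)\ne0$, or if the limit of $u_r$ is not zero, then $u$ has a strict sign in cones. If the limit is zero, then $u=0$ in cones by Lemma \ref{basic}(c).

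Suppose that (L) holds. By Lemma \ref{expansion}, $u=H+sx_1+O(|x|^2\log\frac1{|x|})$ for some $s$. By Lemma \ref{positive}, $|H+sx_1|\ge|x|^{3/2}$ in cones. So $u$ has no zeros in cones.

\emph{Necessity.} Let $F(t)=\lambda_+t^++\lambda_-t^-$. For $s\in\R$ let $w^s$ minimize
$$
\int_{B_1^+}|\nabla w|^2+2F(H+sx_1+w)
$$
over $W_0^{1,2}(B_1^+)$, and put $u^s=H+sx_1+w^s$. Then $\Delta w^s\in\partial F(u^s)$, so $u^s$ solves \eqref{main}. Since $|\Delta w^s|\le\lambda_1$, the function $w^s$ is continuous in the closed half-ball and $|w^s|\le\lambda_1x_1$. Thus $u^s$ has data $f$. By Lemma \ref{basic}(a),
\begin{equation}\label{order}
0\le u^{s'}-u^s\le(s'-s)x_1\quad\text{for }s<s' .
\end{equation}
We assume that every $\Gamma_{u^s}$ is tangential and distinguish three cases.

\emph{Case 1: some $u^s$ is zero in cones.} Then $H=-sx_1-w$ in cones, where $w=w^s$. As $w$ is $C^1$ up to $B_1'$ and vanishes there, $H$ and $\nabla_{x'}H$ tend to $0$ in cones. With $b$ from Lemma \ref{expansion}, put
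$$
W^r=w_r-D_1w(0)x_1/r-x_1b(r)\cdot x'.
$$
By \eqref{exp1} and \eqref{exp2}, $|W^r|\le CR(1+\log R)x_1$ in $B_R^+$ for $1\le R\le1/(8r)$. Near any compact subset of $\R^n_+$, the function $W^r$ is harmonic for small $r$. So subsequences converge in $C^2_{loc}(\R^n_+)$. By reflection and Liouville's theorem, each limit is $x_1$ times an affine function. Hence $D^2_{x'}w\to0$ in cones, and (P) holds.

\emph{Case 2: all $u^s$ have the same strict sign in cones.} Then (L) holds, because $u^{s-\lambda_1}\le H+sx_1\le u^{s+\lambda_1}$.

\emph{Case 3: neither of the above.} By \eqref{order} there is $s_*$ such that, in cones, $u^s$ is positive for $s>s_*$ and negative for $s<s_*$. By symmetry we may assume that $u=u^{s_*}$ is positive in cones. Letting $s\uparrow s_*$ in \eqref{order}, we see that $u=o(|x|)$ in cones.

Suppose that the second alternative of Lemma \ref{positive} holds for $u$. By Lemma \ref{expansion}, $H+s_0x_1=u+O(|x|^2\log\frac1{|x|})$ for some $s_0$. So $H+s_0x_1$ is positive and $o(|x|)$ in cones, which implies (L).

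It remains to exclude the possibility that $u=O(|x|^2)$ in each cone. Assume it, take $s_j\uparrow s_*$, and put
$$
z_j=u-u^{s_j},\qquad g_j=(u^{s_j})^--u^-,\qquad m_j(r)=r^{-2}\sup_{B_r^+}g_j .
$$
Then $0\le g_j\le z_j\le(s_*-s_j)x_1$. Let $m_0=\lambda_-/(64n)$. For fixed $j$ and small $r$ we have $u>0>u^{s_j}$ in $B_{r/4}(re_1/2)$, so $m_j(r)\ge2m_0$ by Lemma \ref{basic}(c). On the other hand $m_j(r)\le(s_*-s_j)/r$. So for large $j$ there is a largest $r_j\le\frac12$ with $m_j(r_j)=m_0$. Moreover $r_j\to0$ and $m_j(2r_j)\le m_0$.

Let $Z_j=(z_j)_{r_j}$. By Lemma \ref{expansion}, $|Z_j-x_1\ell_j(x')|\le Cx_1$ in $B_4^+$, with $\ell_j$ affine and $C$ independent of $j$. Since $Z_j\ge0$, we have $\ell_j\ge-C$ in $B_4'$. Since $Z_j(e_1)\le u_{r_j}(e_1)+m_0\le C$, we have $\ell_j(0)\le C$. Thus the $\ell_j$ are bounded, and
$$
0\le(g_j)_{r_j}\le Z_j\le Cx_1\quad\text{in }B_4^+ .
$$
On each compact subset of $\R^n_+$, the functions $u_{r_j}$ are positive and uniformly bounded for large $j$. Hence a subsequence of $(u^{s_j})_{r_j}$ converges to a solution $v$ in $B_4^+$, and $(g_j)_{r_j}\to v^-$ uniformly in $B_2^+$. So $v^-=0$ on $B_2'$, $v^-\le4m_0$ in $B_2^+$, and $\sup_{B_1^+}v^-=m_0$. But Lemma \ref{basic}(c) with $R=1$ gives $v^-=0$ in $B_1^+$, a contradiction.
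\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
For $x\in K_\delta$, $y\in\Pi$ and $k\le2$,
$$
\big|D^k_{x'}(x_1|x-y|^{-n})\big|\le C_\delta|x|\,(|x|+|y|)^{-n-k}.
$$
Summing over dyadic annuli, we see that the hypothesis of (a) implies (P).

In (b) we may assume $\mu<1$. Then $H(re_1)=-sr+O(r^{1+\mu})$ with $s=-\frac\gamma n\int f|y|^{-n}$. By Lemma \ref{positive}, $H+sx_1$ cannot have a strict sign in cones. So (L) fails.

In (c), the kernel bound shows that $H$ and $\nabla_{x'}H$ tend to $0$ in cones. Extend $f$ by zero, and let $g$ be a local weak$^*$ limit of $f_r$ as $r\to0$. Along the same sequence,
$$
(D^2_{x'}H)(rx)\to\frac\gamma n\int_\Pi D^2_{x'}(x_1|x-y|^{-n})\,g(y)\,dy
$$
locally uniformly in $\R^n_+$. As $x_1\to0$, the right side tends to $D^2g$ in distributions. If it vanishes identically, then $g$ is affine, and $|g|\le C|y|^2$ forces $g=0$. So (P) holds exactly when every such $g$ is zero.
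\end{proof}

\begin{proof}[Proof of Theorem B]
We claim that for every $\tau>0$ there is $r_*>0$ such that each $u\in\PP(M,\omega)$ satisfies at least one of the following:
\begin{itemize}
\item[(1)] $|\alpha(u)|\ge r_*$;
\item[(2)] $|u_r-u_0|\le\tau$ in $B_1^+$, for some $r\in[r_*,\tau]$ and some $u_0$ from \eqref{three}.
\end{itemize}
Otherwise there are $u^j$ for which both fail with $r_*=1/j$. By Corollary \ref{classP}, a subsequence converges to some $u\in\PP(M,\omega)$ with $\alpha(u)=0$. Its data satisfy (P), so $u_r$ tends to one of the functions $u_0$ in \eqref{three}. If $R_j\ge1/j$ tends to $0$ slowly enough, then $v_j=(u^j)_{R_j}\to u_0$ locally uniformly in $\R^n_+$. By \eqref{exp3}, $v_j$ differs in $B_2^+$ from a quadratic polynomial by at most $C$. Hence the $v_j$ are uniformly bounded in $B_2^+$. Lemma \ref{basic}(b) gives $|v_j|\le4\omega(2R_j)+Cx_1$ in $B_1^+$. So $v_j\to u_0$ uniformly in $B_1^+$. This contradiction proves the claim.

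We fix $\tau$ so that $\tau$ and $\omega(\tau)$ are below a small universal constant. From now on constants may depend on $M$ and $\omega$. By \eqref{aprop} and \eqref{slow}, applied to both signs,
\begin{equation}\label{sigmalow}
\sigma\ge a_\pm,\qquad\sigma\ge\sqrt{2\omega/\lambda_0},\qquad\sigma(r)\ge c/\log(e/r).
\end{equation}
After enlarging $C$, it is thus enough to prove \eqref{estB} in a ball whose radius is independent of $u$.

In case (1) we may assume $\alpha=\alpha(u)\ge r_*$. By \eqref{exp3}, the subharmonic function $(\frac{\lambda_+}2x_1^2+\alpha x_1-u)^+$ is at most $CR^2|\log R|$ in $B_R^+$, for $R\le\frac18$. Lemma \ref{basic}(b) gives
$$
u\ge\alpha x_1-C|\log R|\,(|x'|^2+nRx_1)\quad\text{in }B_R^+ .
$$
Fix $R$ small in terms of $r_*$. Then $x_1\le C|x|^2$ on $\Gamma_u\cap B_R$, and \eqref{estB} holds with $d=0$.

In case (2) with $u_0=0$, we apply Lemma \ref{zero} to $u_r$. Together with \eqref{sigmalow}, it gives \eqref{estB} with $d=0$.

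In the remaining case we may assume that $\lambda_+=1$ and $u_0=\frac12x_1^2$. Fix a universal $\delta$ as in Proposition \ref{iteration}, and let $a$ solve \eqref{ode}, for the sign $+$, with $a(r)=\delta$. By the choice of $\tau$, the function $a$ is admissible on $(0,r]$ and $u_r$ is $(4\delta,0,0)$-flat. Apply the proposition to $u_r$, $\omega(r\,\cdot)$ and $a(r\,\cdot)$, and scale back. We obtain \eqref{final} for $u$ in $B_{r/2}$, with $d=0$ unless $u=o(|x|^2)$. Since $r\ge r_*$, Lemma \ref{odelemma}(i) gives $a\le a_++Ca_+^{1+\nu}$ with $C$ independent of $u$. Hence $T(a,\omega)\le\sigma_++Ca_+^{1+\nu}$, and \eqref{estB} follows from \eqref{sigmalow}.
\end{proof}

\begin{proof}[Proof of Theorem C]
We treat the sign $+$ with $\lambda_+=1$. Fix a small $\delta$ as in Proposition \ref{iteration}. Replace $\omega$ by $\min\{\omega,\delta^2/(2n)\}$, which does not change it near $0$, and let $a$ be the admissible solution with $a(1)=\delta$. By Lemma \ref{odelemma}, the quotient of $T(a,\omega)$ and the original $\sigma_+$ tends to $1$. Put
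$$
f(y)=-\sgn(y_n)\min\{\omega(|y|)|y|^2,\ |y_n|\}.
$$
This function is Lipschitz. For $|h|\le\e_0=4\delta$, let $u^h$ be the solution of \eqref{main} in $B_1^+$ with
$$
u^h=\tfrac12x_1^2-x_1(h+\delta x_n)+f(x')\quad\text{on }\partial B_1^+ .
$$
On the boundary, and hence everywhere by Lemma \ref{basic}(a), we have
$$
|u^h|\le1,\qquad|u^h-V_{\delta e_n,h}|\le4\e_0^2,\qquad|u^h-u^{h'}|\le|h-h'|x_1 .
$$
So Proposition \ref{iteration} applies to $u^h$ with $b_0=\delta e_n$ and $h_0=h$.

The sets $\{h:\alpha(u^h)>0\}$ and $\{h:u^h=o(|x|^2)\}$ are disjoint. Both are relatively open in $[-\e_0,\e_0]$, the second by Lemma \ref{zero} applied to a rescaling. The first contains $-\e_0$ and the second contains $\e_0$. Hence some $h$ lies in neither, and $u=u^h$ is in case (i) of Proposition \ref{iteration}.

By uniqueness, $u$ is even in $x_2,\dots,x_{n-1}$. So $A(r)=X(r)e_n$ with a scalar function $X$. Lemma \ref{moment}, including \eqref{lower}, applies to every $u_{r_k}$. It gives $X(1)\ge\delta/2$ and
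$$
rX'\le G(X,\omega(r/4))+Ca^{5/2}\quad\text{wherever }X>0 .
$$
The function $a(r/4)$ is admissible for the modulus $\omega(r/4)$, and $a(r/4)=a(r)+O(a(r)^2)$. As $\delta$ is small, Lemma \ref{odelemma}(ii) applies and gives $X\ge(1-o(1))a$. Together with \eqref{bk} and $|A(r_k)-b_k|\le C\e_k^2$, this yields
$$
b_k\cdot e_n=(1+o(1))\,a(r_k).
$$

Given a small $r$, choose $k$ with $\xi=r/r_k\in(\frac\rho2,\frac12]$. Put $\e=\e_k$, $y=\xi e_n$, $p=b_k\cdot y$, $s=\omega(r)\xi^2$ and $T=T(p,s)$. Then $c\e\le T\le C\e$. In $B'_{\sqrt\e}(y)$ we have $|f_{r_k}+s|\le3\e^{5/2}$. So both parts of Lemma \ref{layer} apply with $U=U^-_{p,s}$, and
$$
|u_{r_k}-U^-_{p,s}|\le C\e^{5/2}\quad\text{in }B_\e(Te_1+y)\cap\R^n_+ .
$$
For a large universal $C'$, \eqref{profile} gives $u_{r_k}(T+C'\e^{5/4},y)>0$. Since $U^-_{p,s}\le0$ on $[0,T]$, Lemma \ref{basic}(c) gives $u_{r_k}(T-C'\e^{5/4},y)\le0$. Between these two points lies a point of $\partial\{u_{r_k}>0\}$. Scaling back, we find $te_1+re_n\in\Gamma_u$ with
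$$
t=r_k\big(T+O(\e^{5/4})\big)=(1+o(1))\,r\,T(a(r),\omega(r)).
$$
This proves the theorem.
\end{proof}

\begin{thebibliography}{AMM}

\bibitem[ALS]{ALS} J. Andersson, E. Lindgren, H. Shahgholian, \emph{Optimal regularity for the no-sign obstacle problem}, Comm. Pure Appl. Math. 66 (2013), 245--262.

\bibitem[AMM]{AMM} J. Andersson, N. Matevosyan, H. Mikayelyan, \emph{On the tangential touch between the free and the fixed boundaries for the two-phase obstacle-like problem}, Ark. Mat. 44 (2006), 1--15.

\bibitem[AM]{AM} J. Andersson, H. Mikayelyan, \emph{On the non-tangential touch between the free and the fixed boundaries for the two-phase obstacle-like problem}, Math. Ann. 352 (2012), 357--372.

\bibitem[AS]{AS} J. Andersson, H. Shahgholian, \emph{Global solutions of the obstacle problem in half-spaces, and their impact on local stability}, Calc. Var. Partial Differential Equations 23 (2005), 271--279.

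\bibitem[ASW]{ASW} J. Andersson, H. Shahgholian, G. S. Weiss, \emph{Uniform regularity close to cross singularities in an unstable free boundary problem}, Comm. Math. Phys. 296 (2010), 251--270.

\bibitem[AU1]{AU1} D. E. Apushkinskaya, N. N. Uraltseva, \emph{On the behavior of the free boundary near the boundary of the domain}, Zap. Nauchn. Sem. POMI 221 (1995), 5--19.

\bibitem[AU2]{AU2} D. E. Apushkinskaya, N. N. Uraltseva, \emph{Boundary estimates for solutions of two-phase obstacle problems}, J. Math. Sci. 142 (2007), 1723--1732.

\bibitem[I]{I} E. Indrei, \emph{Boundary regularity and nontransversal intersection for the fully nonlinear obstacle problem}, Comm. Pure Appl. Math. 72 (2019), 1459--1473.

\bibitem[PSU]{PSU} A. Petrosyan, H. Shahgholian, N. Uraltseva, \emph{Regularity of free boundaries in obstacle-type problems}, Grad. Stud. Math. 136, Amer. Math. Soc., 2012.

\bibitem[SY]{SY} O. Savin, H. Yu, \emph{Free boundary regularity in the triple membrane problem}, arXiv:2002.10628.

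\bibitem[SU]{SU} H. Shahgholian, N. Uraltseva, \emph{Regularity properties of a free boundary near contact points with the fixed boundary}, Duke Math. J. 116 (2003), 1--34.

\bibitem[SUW]{SUW} H. Shahgholian, N. Uraltseva, G. S. Weiss, \emph{The two-phase membrane problem---regularity of the free boundaries in higher dimensions}, Int. Math. Res. Not. (2007), no. 8.

\bibitem[U]{U} N. N. Uraltseva, \emph{Two-phase obstacle problem}, J. Math. Sci. 106 (2001), 3073--3077.

\bibitem[WY]{WY} Y. Wang, H. Yu, \emph{Tangential touch between free and fixed boundaries for the fully nonlinear Alt--Phillips problem}, arXiv:2509.02064.

\bibitem[W]{W} G. S. Weiss, \emph{An obstacle-problem-like equation with two phases: pointwise regularity of the solution and an estimate of the Hausdorff dimension of the free boundary}, Interfaces Free Bound. 3 (2001), 121--128.

\end{thebibliography}

\end{document}
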